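\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\KD}{\mathsf{KD}}
\newcommand{\Per}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}

\title[Isoperimetry on hypergraphs]{Poincar\'e and isoperimetric inequalities on hypergraphs with coarse Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

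\begin{abstract}
Ikeda, Kitabeppu, Takai and Uehara defined a coarse Ricci curvature on hypergraphs through the resolvent of the nonlinear, multivalued hypergraph Laplacian. From lower bounds for this curvature we derive a scale-invariant Poincar\'e inequality on balls, Buser's inequality, a volume bound of Heintze--Karcher type, the passage from concentration to isoperimetry, an isoperimetric inequality of L\'evy--Gromov type and a logarithmic Sobolev inequality. The constants depend only on the curvature bound and on one local parameter. The proofs rest on one inequality for projections onto Lipschitz functions. We also show that the curvature is not local, so it is not the curvature of any locally defined random walk.
\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold, a lower bound for the Ricci curvature is equivalent to a Lipschitz estimate for the heat flow \cite{vRS}. Much of the value of such a bound lies in what it says about cuts. It gives Poincar\'e inequalities on balls and Buser's converse to the Cheeger inequality \cite{Bu}. When it is positive, it gives isoperimetric inequalities of L\'evy--Gromov type and logarithmic Sobolev inequalities \cite{BL}. When it is nonnegative, concentration of measure implies isoperimetry \cite{Mi}. These statements need no dimension bound, and they are a basic test for a synthetic notion of curvature; see \cite{Ra} for the Poincar\'e inequality on $\mathsf{CD}$ spaces.

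On graphs, Ollivier \cite{Ol} and Lin--Lu--Yau \cite{LLY} defined curvature by transporting the steps of a random walk. Under nonnegative curvature, M\"unch proved Buser's inequality \cite{Mu1}, and later the passage from concentration to isoperimetry together with a logarithmic Sobolev bound in terms of the diameter \cite{Mu2}.

A hypergraph has no preferred random walk. It does have a natural Laplacian, which is nonlinear and multivalued and satisfies a Cheeger inequality \cite{CLTZ}. Ikeda, Kitabeppu, Takai and Uehara \cite{IKTU} used its resolvent to define a curvature $\kappa$ that extends the one of Lin--Lu--Yau. They obtained an eigenvalue bound, a Lipschitz estimate for the heat flow and a diameter bound. Kitabeppu and Matsumoto \cite{KM} treated equality in the diameter bound, and Akamatsu \cite{Ak} studied a variant of the definition. Li and M\"unch \cite{LM} placed $\kappa$ in a theory of nonlinear Markov chains. To our knowledge, none of the inequalities of the first paragraph has been proved for this curvature.

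In this paper we prove versions of all of them. Let $H=(V,E,w)$ be a finite connected hypergraph and put
\[
 p:=\min_{e\in E,\ |e|\ge2}\frac{w_e}{\vol(e)} .
\]
For unit weights, degrees at most $\Delta$ and hyperedges of size at most $k$, we have $p\ge1/(\Delta k)$. Write $\osc_ef$ for the oscillation of $f$ on $e$, $\phi(A)$ for the conductance of a set $A$, and $\pi$ for the normalized volume. Suppose that $\kappa\ge0$. Then the following statements hold.
\begin{enumerate}
\item (Lipschitz truncation, Theorem \ref{thm:trunc}): For every $L>0$, every function $f$ agrees with an $L$-Lipschitz function outside a set of volume at most $\frac{2}{pL}\sum_ew_e\osc_ef$.
\item (Poincar\'e inequality, Theorem \ref{thm:poincare}): For $1\le q\le2$ and every ball of integer radius $r\ge1$,
\[
 \min_{c\in\R}\sum_{x\in B(o,r)}|f(x)-c|^qd_x\le\frac{2(12r)^q}{p}\sum_{e\subset B(o,8r/\sqrt p)}w_e(\osc_ef)^q .
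\]
\item (Buser inequality, Theorem \ref{thm:buser}): The spectral gap $\lambda_1$ and the Cheeger constant $h$ satisfy $\lambda_1\le32h^2/p$.
\item (Heintze--Karcher inequality, Theorem \ref{thm:HK}): Every nonempty set $A$ has a subset, of at least half its volume, whose $r$-neighbourhood has volume at most $2(1+4\phi(A)/p)^r\vol(A)$ for all $r$. Consequently concentration implies isoperimetry (Theorem \ref{thm:milman}).
\item (L\'evy--Gromov inequality, Theorem \ref{thm:LG}): If $\kappa\ge K>0$ and $0<\pi(A)\le1/2$, then
\[
 \phi(A)\log\Bigl(1+\frac{16\phi(A)}{p}\Bigr)\ge\frac K2\log\frac1{\pi(A)} .
\]
Consequently the logarithmic Sobolev constant is at least $2^{-13}pK$ (Corollary \ref{cor:LSI}).
\end{enumerate}
Statements (1)--(3) have versions for negative lower bounds. Examples show that the factors $r^2/p$ in (2) for $q=2$ and $h^2/p$ in (3) have the right order, as does the bound $h\gtrsim\sqrt{pK}$ that follows from (5). No volume doubling is assumed in (2). The validity of such an inequality on graphs is raised as a question in \cite{BCH2}.

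These results do not follow from the theory for graphs by clique expansion, because that operation can destroy nonnegative curvature (Example \ref{ex:chain}). The couplings used on graphs are also unavailable. Indeed, the sign of $\kappa(x,y)$ is not determined by any neighbourhood of fixed radius, even when degrees, weights and sizes of hyperedges are bounded (Example \ref{ex:nonlocal}).

We argue instead by convex optimization. We project a function onto the polyhedron of $L$-Lipschitz functions, in either the quadratic or the entropic sense. Wherever the projection changes the function, the Lipschitz constraint is saturated, and this costs energy. The curvature bound limits how much energy the projection can have. The relation between invariant convex sets and projections is classical \cite{Br}, and its use for gradient constraints goes back to Brezis and Stampacchia \cite{BS}. Lipschitz truncation in Euclidean space is also classical \cite{AF}. A dimension-free form for Sobolev functions on $\mathsf{RCD}$ spaces was obtained by a semigroup method in \cite{ABT}.

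Section \ref{sec:prelim} fixes the notation. Section \ref{sec:proj} proves the projection inequality and the two truncation results. Section \ref{sec:appl} derives the analytic and geometric consequences. Section \ref{sec:ex} contains the examples, and Section \ref{sec:general} treats submodular transformations. Section \ref{sec:concl} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypergraphs}
Throughout, $V$ is a finite set with at least two elements, $E$ is a family of nonempty subsets of $V$, and $w_e>0$ for $e\in E$. Distinct vertices are adjacent, $x\sim y$, if some hyperedge contains both. We assume that $H$ is connected and write $d(x,y)$ for the path distance. Closed balls are denoted by $B(o,r)$, and $N_r(A):=\{x\,;\,d(x,A)\le r\}$. We set
\[
 d_x:=\sum_{e\ni x}w_e,\qquad \vol(A):=\sum_{x\in A}d_x,\qquad \pi(A):=\frac{\vol(A)}{\vol(V)},
\]
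and give $\R^V$ the inner product $\la f,g\ra:=\sum_xf(x)g(x)d_x$. Since $\vol(e)\ge|e|w_e$, we have $p\le1/2$. With $\osc_eu:=\max_eu-\min_eu$, the energy, the perimeter and the conductance are
\[
 \cE(u):=\sum_ew_e(\osc_eu)^2,\qquad \Per(A):=\sum_ew_e\osc_e1_A,\qquad \phi(A):=\frac{\Per(A)}{\vol(A)} .
\]

\subsection{Laplacian and curvature}
The Laplacian $\cA$ is the subdifferential of $\cE/2$. Explicitly, $\cA u$ consists of the functions $\xi$ given by
\begin{equation}\label{eq:lap}
 d_x\,\xi(x)=\sum_ew_e(\osc_eu)\bigl(\mu_e^+(x)-\mu_e^-(x)\bigr),
\end{equation}
where $\mu_e^+$ and $\mu_e^-$ are arbitrary probability measures on the maximizers and on the minimizers of $u$ in $e$, respectively. The operator $\cA$ is maximal monotone. Hence the resolvent $J_\lambda:=(I+\lambda\cA)^{-1}$ is single-valued, and
\begin{equation}\label{eq:min}
 \lim_{\lambda\downarrow0}\lambda^{-1}(u-J_\lambda u)=\cA^0u,
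\end{equation}
where $\cA^0u$ is the element of $\cA u$ of least norm \cite[Chapter II]{Br}.

For $L>0$ let $\Lip_L$ be the set of $u$ with $u(x)-u(y)\le L$ whenever $x\sim y$. For $x\ne y$ put
\[
 \KD_\lambda(x,y):=\max_{u\in\Lip_1}\bigl(J_\lambda u(x)-J_\lambda u(y)\bigr),\qquad
 \kappa(x,y):=\lim_{\lambda\downarrow0}\frac1\lambda\Bigl(1-\frac{\KD_\lambda(x,y)}{d(x,y)}\Bigr).
\]
The limit exists by \cite[Section 7]{IKTU}. That paper works with the function $x\mapsto d_xu(x)$ in place of $u$; the curvature is the same. We write $\kappa:=\min_{x\ne y}\kappa(x,y)$.

\subsection{Normal vectors}\label{sub:normal}
Let $u\in\Lip_L$. An adjacent pair $(x,y)$ is \emph{tight} if $u(x)-u(y)=L$. We call $x$ its top and $y$ its bottom. A hyperedge $e$ is \emph{saturated} if $\osc_eu=L$. Every hyperedge containing a tight pair is saturated, and $u$ attains its maximum on that hyperedge at the top and its minimum at the bottom.

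A function $g$ is \emph{normal} at $u$ if $\la g,u'-u\ra\le0$ for all $u'\in\Lip_L$. Taking $u'=u\pm1$ and $u'=0$ gives
\begin{equation}\label{eq:normal0}
 \la g,1\ra=0,\qquad \la g,u\ra\ge0 .
\end{equation}
By Farkas' lemma there are numbers $\sigma_{xy}\ge0$ such that
\begin{equation}\label{eq:farkas}
 \la g,f\ra=\sum_{(x,y)\text{ tight}}\sigma_{xy}\bigl(f(x)-f(y)\bigr)\qquad\text{for all }f\in\R^V .
\end{equation}
Thus a vertex with $g>0$ is the top of a tight pair, and a vertex with $g<0$ is the bottom of one. In particular the set $S=\{g\ne0\}$ is covered by saturated hyperedges, so
\begin{equation}\label{eq:cover}
 p\,\vol(S)\le\sum_{e\text{ saturated},\ e\cap S\ne\emptyset}w_e .
\end{equation}

\section{Curvature and projections onto Lipschitz functions}\label{sec:proj}

\subsection{The projection inequality}
We first express a curvature bound in terms of normal vectors.

\begin{prop}\label{prop:equiv}
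For $K\in\R$ the following are equivalent.
\begin{enumerate}
\item $\kappa\ge K$.
\item For every $u\in\Lip_1$ there is $\xi\in\cA u$ such that $\xi(x)-\xi(y)\ge K$ for all tight pairs $(x,y)$.
\item For every $L>0$, every $u\in\Lip_L$ and every $g$ normal at $u$, there is $\xi\in\cA u$ such that $\la\xi,g\ra\ge K\la u,g\ra$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u\in\Lip_1$ and let $(x,y)$ be tight. Then
\[
 1-\KD_\lambda(x,y)\le(u-J_\lambda u)(x)-(u-J_\lambda u)(y).
\]
Dividing by $\lambda$ and using \eqref{eq:min}, we recover the bound
\begin{equation}\label{eq:upper}
 \kappa(x,y)\le\cA^0u(x)-\cA^0u(y)
\end{equation}
of \cite[Section 3]{IKTU}. Hence (1) implies (2).

Assume (2) and let $u\in\Lip_L$. By homogeneity some $\xi\in\cA u$ satisfies $\xi(x)-\xi(y)\ge KL=K(u(x)-u(y))$ on all tight pairs. Now \eqref{eq:farkas} gives (3).

Assume (3). Let $f\in\Lip_1$, let $\lambda>0$ satisfy $1+\lambda K>0$, and put $L:=(1+\lambda K)^{-1}$. Let $u$ be the orthogonal projection of $J_\lambda f$ onto $\Lip_L$. Then $g:=J_\lambda f-u$ is normal at $u$. Take $\xi$ as in (3). Since $\lambda^{-1}(f-J_\lambda f)\in\cA J_\lambda f$, monotonicity of $\cA$ gives
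\[
 \la f-u-g,g\ra\ge\lambda\la\xi,g\ra\ge\lambda K\la u,g\ra .
\]
Therefore $\la g,g\ra\le L^{-1}\la Lf-u,g\ra\le0$, because $Lf\in\Lip_L$. So $J_\lambda f\in\Lip_L$. This shows that $\KD_\lambda(x,y)\le d(x,y)/(1+\lambda K)$, and (1) follows.
\end{proof}

The next inequality is the only way in which curvature enters Section \ref{sec:appl}.

\begin{prop}\label{prop:key}
Assume that $\kappa\ge K$, where $K\in\R$. Let $f\in\R^V$, let $\Phi\colon\R\to\R$ be nondecreasing, and let $u\in\Lip_L$. If $g:=f-\Phi(u)$ is normal at $u$, then
\begin{equation}\label{eq:key}
 K\la u,g\ra\le\sum_ew_e(\osc_eu)\bigl(\osc_ef-\osc_e\Phi(u)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Take $\xi$ from Proposition \ref{prop:equiv} (3) and write it as in \eqref{eq:lap}. With $b_e(g):=\int g\,d\mu_e^+-\int g\,d\mu_e^-$ we have
\[
 K\la u,g\ra\le\la\xi,g\ra=\sum_ew_e(\osc_eu)\,b_e(g).
\]
Clearly $b_e(f)\le\osc_ef$. Since $\Phi$ is nondecreasing, maximizers and minimizers of $u$ in $e$ are maximizers and minimizers of $\Phi(u)$. Hence $b_e(\Phi(u))=\osc_e\Phi(u)$, whichever measures $\mu_e^\pm$ occur in $\xi$.
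\end{proof}

If $\Phi=\Psi'$ and $u$ maximizes $\la f,u\ra-\la\Psi(u),1\ra$ over $\Lip_L$, then $f-\Phi(u)$ is normal at $u$. We shall take $\Phi$ to be the identity, the exponential, and a constant.

\subsection{Lipschitz truncation}
Let $u$ be the orthogonal projection of $f$ onto $\Lip_L$. Put $g:=f-u$, $S:=\{u\ne f\}$ and $M:=\max f-\min f$. If $c$ is the midpoint of the range of $f$, then $(u-c)(f-u)\le(f-c)^2/4\le M^2/16$. Using \eqref{eq:normal0} we get $\la u,g\ra\le M^2\vol(S)/16$. So if $\kappa\ge-K$ with $K\ge0$, Proposition \ref{prop:key} gives
\begin{equation}\label{eq:quad}
 -\frac{KM^2}{16}\vol(S)\le\sum_ew_e(\osc_eu)(\osc_ef-\osc_eu).
\end{equation}
Hyperedges that do not meet $S$ contribute zero to this sum.

\begin{thm}[Lipschitz truncation]\label{thm:trunc}
Assume that $\kappa\ge-K$ with $K\ge0$. Let $f\in\R^V$ and $L>0$ satisfy $K(\max f-\min f)^2\le pL^2$, and let $u$ be the orthogonal projection of $f$ onto $\Lip_L$. Then for $1\le q\le2$,
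\[
 \vol(\{u\ne f\})\le\frac{2}{pL^q}\sum_{e\,:\ \osc_ef>\sqrt pL/2}w_e(\osc_ef)^q .
\]
\end{thm}

\begin{proof}
Put $\tau:=\sqrt p/2$, so that $\tau<3/8$. Put $s_e:=L^{-1}\osc_eu\in[0,1]$ and $t_e:=L^{-1}\osc_ef$. Let $\beta_e:=t_e^q$ if $t_e>\tau$, and $\beta_e:=0$ otherwise.

For every hyperedge, $s_e(t_e-s_e)\le\min\{t_e,t_e^2/4\}$. This is at most $t_e^q$, and it is at most $p/16$ if $t_e\le\tau$. Thus
\[
 s_e(t_e-s_e)\le\beta_e+\frac p{16}.
\]
For a saturated hyperedge we have the stronger bound
\[
 s_e(t_e-s_e)=t_e-1\le\beta_e-\frac58 .
\]
This follows from $\tau<3/8$ if $t_e\le\tau$, and from $t_e-t_e^q\le1/4$ otherwise.

Insert these bounds into \eqref{eq:quad}, summing only over the hyperedges that meet $S$. Their total weight is at most $\vol(S)$. The saturated ones among them have total weight at least $p\,\vol(S)$, by \eqref{eq:cover}. We obtain
\[
 -\frac p{16}\vol(S)\le\sum_ew_e\beta_e+\frac p{16}\vol(S)-\frac{5p}8\vol(S).
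\]
Hence $\frac p2\vol(S)\le\sum_ew_e\beta_e$.
\end{proof}

Hyperedges on which $f$ oscillates little do not appear in this estimate. That is what will allow us to localize it.

\subsection{Entropic truncation}
For small sets we project onto functions whose logarithm is Lipschitz.

\begin{lem}\label{lem:entropic}
Assume that $\kappa\ge0$. Let $\emptyset\ne A\subsetneq V$ and $\theta>0$, and put $L:=\log(1+\theta\phi(A)/p)$. There is $u\in\Lip_L$ such that, with $\rho:=\exp u$, the function $1_A-\rho$ is normal at $u$. Moreover $\rho\le1$, $\la\rho,1\ra=\vol(A)$, and
\[
 \sum_{x\in A}(1-\rho(x))d_x=\sum_{x\notin A}\rho(x)d_x\le\frac{\vol(A)}\theta .
\]
\end{lem}

\begin{proof}
Functions in $\Lip_L$ have uniformly bounded oscillation. So $\la1_A,u\ra-\la\exp u,1\ra$ tends to $-\infty$ as $u\to\infty$ in $\Lip_L$. Let $u$ be a maximizer. Then $g:=1_A-\rho$ is normal at $u$, and $\la g,1\ra=0$ gives the two identities. A vertex where $u$ is largest is not the bottom of a tight pair. So $g\ge0$ there, and $\max\rho\le1$.

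Each $x\notin A$ has $g(x)<0$. Hence $x$ minimizes $u$ on some saturated hyperedge $e$, and
\[
 \osc_e\rho=(\exp L-1)\rho(x)=\frac{\theta\phi(A)}p\rho(x).
\]
The vertices assigned in this way to one hyperedge $e$ have total volume at most $w_e/p$. Together with \eqref{eq:key} for $K=0$, this gives
\[
 \theta\phi(A)\sum_{x\notin A}\rho(x)d_x\le\sum_{e\text{ saturated}}w_e\osc_e\rho
 \le\frac1L\sum_ew_e(\osc_eu)(\osc_e\rho)\le\Per(A).\qedhere
\]
\end{proof}

\section{Analytic and geometric consequences}\label{sec:appl}

\subsection{Poincar\'e inequality on balls}

\begin{thm}\label{thm:poincare}
Assume that $\kappa\ge-K$ with $K\ge0$. Let $r\ge1$ be an integer with $9Kr^2\le p$, and let $o\in V$ and $1\le q\le2$. If $c$ is a median of $f\in\R^V$ on $B(o,r)$ with respect to $\vol$, then
\[
 \sum_{x\in B(o,r)}|f(x)-c|^qd_x\le\frac{2(12r)^q}p\sum_{e\subset B(o,8r/\sqrt p)}w_e(\osc_ef)^q .
\]
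\end{thm}

\begin{proof}
Write $B:=B(o,r)$ and $B':=B(o,8r/\sqrt p)$. We first show that for every $M>0$ and $F\colon V\to[0,M]$,
\begin{equation}\label{eq:weak}
 \min\bigl\{\vol(B\cap\{F=0\}),\vol(B\cap\{F=M\})\bigr\}
 \le\frac{2(3r)^q}{pM^q}\sum_{e\subset B'}w_e(\osc_eF)^q .
\end{equation}
Put $L:=M/(3r)$ and
\[
 \chi(x):=\Bigl(M-\tfrac12\sqrt p\,L\,(d(o,x)-r)\Bigr)_+,\qquad G:=\min\{F,\chi\}.
\]
Then $G=F$ on $B$, and $\osc_eG\le\max\{\osc_eF,\sqrt pL/2\}$ for all $e$. Suppose that $\osc_eG>\sqrt pL/2$. Then $\osc_eG\le\osc_eF$, and $e$ contains a vertex with $\chi>0$. That vertex lies within distance $r+6r/\sqrt p$ of $o$. Since $r+1\le2r/\sqrt p$, we get $e\subset B'$.

We have $KM^2\le pL^2$, so Theorem \ref{thm:trunc} applies to $G$. It gives $u\in\Lip_L$ such that $\vol(\{u\ne G\})$ is at most the right side of \eqref{eq:weak}. On $B$ the function $u$ varies by at most $2rL<M$. So one of the two sets on the left of \eqref{eq:weak} is contained in $\{u\ne G\}$. This proves \eqref{eq:weak}.

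We finish by Maz'ya's truncation argument \cite{Ma}. Let $F:=(f-c)_+$, and let $F_j:=\min\{(F-2^j)_+,2^j\}$ for $j\in\Z$. Each $F_j$ vanishes on at least half of the volume of $B$. Applying \eqref{eq:weak} to $F_j$ with $M=2^j$ gives
\begin{align*}
 \sum_{x\in B}F(x)^qd_x&\le\sum_j2^{(j+2)q}\vol(B\cap\{F\ge2^{j+1}\})\\
 &\le\frac{2(12r)^q}p\sum_{e\subset B'}w_e\sum_j(\osc_eF_j)^q
 \le\frac{2(12r)^q}p\sum_{e\subset B'}w_e(\osc_eF)^q .
\end{align*}
The last step uses $\sum_j\osc_eF_j=\osc_eF$. The same bound holds for $(c-f)_+$. Since $\osc_e(f-c)_++\osc_e(c-f)_+=\osc_ef$, adding the two bounds proves the theorem.
\end{proof}

\subsection{Buser inequality}
The spectral gap and the Cheeger constant are
\[
 \lambda_1:=\min_{u\text{ nonconstant}}\frac{\cE(u)}{\min_c\la u-c,u-c\ra},\qquad h:=\min_{0<\pi(A)\le1/2}\phi(A).
\]
Every hypergraph satisfies $h^2/2\le\lambda_1\le2h$ \cite{CLTZ}. We show that under nonnegative curvature the lower bound is the correct one, up to a factor depending only on $p$.

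\begin{lem}\label{lem:cut}
Assume that $\kappa\ge-K$ with $K\ge0$. Let $\emptyset\ne A\subsetneq V$ and $L:=\max\{4\phi(A)/p,\sqrt{K/(8p)}\}$. The orthogonal projection $u$ of $1_A$ onto $\Lip_L$ satisfies
\[
 \cE(u)\le2L\,\Per(A),\qquad\vol(\{u\ne1_A\})\le\tfrac12\vol(A).
\]
\end{lem}

\begin{proof}
Let $S:=\{u\ne1_A\}$. By \eqref{eq:cover} we have $pL^2\vol(S)\le\cE(u)$. By \eqref{eq:quad} and $K\le8pL^2$,
\[
 \cE(u)\le L\,\Per(A)+\frac K{16}\vol(S)\le L\,\Per(A)+\frac12\cE(u).
\]
Hence $\cE(u)\le2L\,\Per(A)$, and $\vol(S)\le2\Per(A)/(pL)\le\vol(A)/2$.
\end{proof}

\begin{thm}\label{thm:buser}
If $\kappa\ge-K$ with $K\ge0$, then
\[
 \lambda_1\le\max\Bigl\{\frac{32h^2}p,\ h\sqrt{\frac{8K}p}\Bigr\}.
\]
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:cut} to a set $A$ that attains $h$. Each of the sets $\{u=1\}$ and $\{u=0\}$ has volume at least $\vol(A)/2$. So $\la u-c,u-c\ra\ge\vol(A)/4$ for every $c$, and $\lambda_1\le8Lh$.
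\end{proof}

\subsection{Growth of neighbourhoods and concentration}

\begin{thm}[Heintze--Karcher type inequality]\label{thm:HK}
Assume that $\kappa\ge0$. Every nonempty $A\subset V$ has a subset $A'$ with $\vol(A')\ge\vol(A)/2$ such that
\[
 \vol(N_r(A'))\le2\Bigl(1+\frac{4\phi(A)}p\Bigr)^r\vol(A)\qquad\text{for all }r\ge0 .
\]
\end{thm}

\begin{proof}
We may assume that $A\ne V$. Take $\rho$ and $L$ from Lemma \ref{lem:entropic} with $\theta=4$, and let $A':=A\cap\{\rho\ge1/2\}$. Markov's inequality for $1-\rho$ gives $\vol(A\setminus A')\le\vol(A)/2$. On $N_r(A')$ we have $\rho\ge\frac12\exp(-Lr)$, while $\la\rho,1\ra=\vol(A)$.
\end{proof}

For $0<v\le1/2$ we measure concentration by
\[
 R(v):=\max\{d(X,Y)\,;\ \pi(X)\ge v/2,\ \pi(Y)\ge1/4\}.
\]
The next theorem extends results of E.~Milman \cite{Mi} and M\"unch \cite{Mu2} to hypergraphs.

\begin{thm}\label{thm:milman}
Assume that $\kappa\ge0$, and let $0<v=\pi(A)\le1/2$. Then
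\[
 \phi(A)\ge\frac{p\log(1/v)}{9R(v)} .
\]
\end{thm}

\begin{proof}
Write $R:=R(v)$. Taking $X=A$ and $Y=V\setminus A$ shows that $R\ge1$.

Suppose that $v\le1/8$, and take $A'$ from Theorem \ref{thm:HK}. By the definition of $R$, the complement of $N_R(A')$ has measure less than $1/4$. So $3/4\le2v\exp(4R\phi(A)/p)$. Since $3/(8v)\ge v^{-1/2}$, we obtain $\phi(A)\ge p\log(1/v)/(8R)$.

Suppose that $v>1/8$, and take $u$ from Lemma \ref{lem:cut} with $K=0$. Then $\pi(\{u=1\})\ge v/2$ and $\pi(\{u=0\})\ge1-3v/2\ge1/4$. Hence $1\le LR=4R\phi(A)/p$. This suffices because $\log(1/v)<\log8<9/4$.
\end{proof}

In particular, exponential concentration gives a lower bound for $h$, and Gaussian concentration gives a Gaussian isoperimetric inequality.

\subsection{Isoperimetry under positive curvature}

\begin{thm}[L\'evy--Gromov type inequality]\label{thm:LG}
Assume that $\kappa\ge K>0$, and let $0<v=\pi(A)\le1/2$. Then
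\[
 \phi(A)\log\Bigl(1+\frac{16\phi(A)}p\Bigr)\ge\frac K2\log\frac1v .
\]
In particular $\phi(A)\ge\sqrt{\frac{pK}{32}\log\frac1v}$.
\end{thm}

\begin{proof}
Take $u$, $\rho$ and $L$ from Lemma \ref{lem:entropic} with $\theta=16$. We bound $Y:=-\la1_A,u\ra/\vol(A)$ from both sides.

The linear functional $\la1_A-v,\cdot\,\ra$ vanishes on constants, so it has a maximizer $u_*$ on $\Lip_L$. Proposition \ref{prop:key} with $\Phi\equiv v$ gives
\[
 \la1_A-v,u\ra\le\la1_A-v,u_*\ra\le L\,\Per(A)/K .
\]
By Jensen's inequality, $\int u\,d\pi\le\log\int\rho\,d\pi=\log v$. Dividing the last display by $\vol(A)$, we conclude that
\begin{equation}\label{eq:Ylow}
 Y\ge\log\frac1v-\frac{L\phi(A)}K .
\end{equation}

Next, $\la1_A-\rho,u\ra\ge0$ by \eqref{eq:normal0}. Thus $Y\vol(A)\le\la\rho\log(1/\rho),1\ra$. For $s>0$ we have $\rho\log(1/\rho)\le\rho\log(1/s)+s-\rho$. We use this with $s=1$ on $A$ and with $s=v/16$ off $A$. Writing $m:=\sum_{x\notin A}\rho(x)d_x\le\vol(A)/16$, we get
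\[
 Y\vol(A)\le m+m\log\frac{16}v+\frac v{16}\vol(V)-m
 \le\frac{\vol(A)}{16}\Bigl(\log\frac1v+\log16+1\Bigr).
\]
Since $\log16+1<7\log2\le7\log(1/v)$, it follows that $Y\le\frac12\log(1/v)$. Comparison with \eqref{eq:Ylow} proves the first assertion. The second follows from $\log(1+t)\le t$.
\end{proof}

We deduce a logarithmic Sobolev inequality by the usual co-area argument; compare \cite{Le}. Write $\Ent(F):=\int F\log F\,d\pi-\int F\,d\pi\cdot\log\int F\,d\pi$.

\begin{cor}\label{cor:LSI}
If $\kappa\ge K>0$, then for all $f\in\R^V$,
\[
 \Ent(f^2)\le\frac{2^{13}}{pK}\cdot\frac{\cE(f)}{\vol(V)} .
\]
\end{cor}

\begin{proof}
Let $g\ge0$ satisfy $\pi(\{g>0\})\le1/2$ and $\int g^2d\pi=1$. Put
\[
 \ell(t):=\max\{\log2,\,2\log t\},\qquad I:=\la g^2\ell(g),1\ra,\qquad c_0:=\sqrt{pK/32}.
\]
By Chebyshev's inequality, $\pi(\{g>t\})\le\exp(-\ell(t))$ for $t>0$. So Theorem \ref{thm:LG} gives $\Per(\{g>t\})\ge c_0\sqrt{\ell(t)}\,\vol(\{g>t\})$. Multiply by $t\sqrt{\ell(t)}$ and integrate over $t>0$. By the Cauchy--Schwarz inequality,
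\[
 c_0\sum_xd_x\int_0^{g(x)}t\,\ell(t)\,dt
 \le\sum_ew_e(\osc_eg)\max_e\bigl(g\sqrt{\ell(g)}\bigr)\le\sqrt{\cE(g)\,I}.
\]
Since $\ell(s)\le3\ell(s/2)$, we have $\int_0^st\,\ell(t)\,dt\ge\frac38s^2\ell(s/2)\ge\frac18s^2\ell(s)$. Therefore $I\le64\,\cE(g)/c_0^2$, and
\[
 \Ent(g^2)+2\int g^2d\pi\le\Bigl(1+\frac2{\log2}\Bigr)\frac I{\vol(V)}\le\frac{2^{13}}{pK}\cdot\frac{\cE(g)}{\vol(V)} .
\]
By homogeneity, the inequality between the outer terms holds without the normalization of $g$.

Let $c$ be a median of $f$, and put $g_1:=(f-c)_+$ and $g_2:=(c-f)_+$. Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that
\[
 \Ent(f^2)\le\Ent((f-c)^2)+2\int(f-c)^2d\pi .
\]
The entropy is subadditive, $(f-c)^2=g_1^2+g_2^2$, and $\cE(g_1)+\cE(g_2)\le\cE(f)$. Applying the bound above to $g_1$ and $g_2$ finishes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

We obtain lower curvature bounds by checking condition (2) of Proposition \ref{prop:equiv}.

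\begin{example}[Abelian groups]\label{ex:abelian}
Let $V$ be a finite abelian group, and let $E$ and $w$ be invariant under translation. We claim that $\kappa\ge0$. Choose all $\mu_e^\pm$ uniform in \eqref{eq:lap}, and call the result $\xi_u$. Put $c_e(u,x):=(\osc_eu)(\mu_e^+(x)-\mu_e^-(x))$.

If $u\le u'$ and $u(x)=u'(x)$, then $c_e(u,x)\ge c_e(u',x)$. To see this, suppose first that $c_e(u',x)>0$. Then $x$ maximizes both functions on $e$, and $u$ has no more maximizers and no smaller oscillation than $u'$. The case $c_e(u,x)<0$ is symmetric. In the remaining case $c_e(u,x)\ge0\ge c_e(u',x)$.

Now let $(x,y)$ be tight for $u\in\Lip_1$, and put $u':=u(\,\cdot+y-x)+1$. Then $u\le u'$, with equality at $x$. So $\xi_u(x)\ge\xi_{u'}(x)=\xi_u(y)$, and the claim follows.

As a special case, let $V=\Z_k^n$ with $k$ even, and let $E$ consist of the lines parallel to the axes, with unit weights. Then $d_x=n$ and $p=1/(nk)$. If the line through a tight pair has $a$ maximizers and $b$ minimizers, it contributes $1/a+1/b\ge4/k$ to $n(\xi_u(x)-\xi_u(y))$. The other lines contribute nonnegative amounts, as above. So $\kappa\ge K:=4/(nk)$. The set of points with first coordinate in $\{1,\dots,k/2\}$ has measure $1/2$ and conductance $2/(nk)=\sqrt{pK}$. Hence the factor $\sqrt{pK}$ in Theorem \ref{thm:LG} has the right order in both $n$ and $k$.
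\end{example}

\begin{example}[Chains]\label{ex:chain}
Let $V$ be the disjoint union of nonempty classes $V_0,\dots,V_n$, and let the hyperedges be $V_{i-1}\cup V_i$, with unit weights. We claim that $\kappa\ge0$ for all sizes of the classes. Given $u\in\Lip_1$ and a hyperedge $e$ with $\osc_eu>0$, let $\mu_e^+$ be uniform on a class of $e$ that consists of maximizers, if there is one. Otherwise choose $\mu_e^+$ arbitrarily. Choose $\mu_e^-$ in the same way.

Let $(x,y)$ be a tight pair in $e$, with $x\in V_i$. A negative contribution to $\xi(x)$ can come only from a second hyperedge $e'\supset V_i$ on which $x$ is a minimizer. In that case $u$ is constant on $V_i$. Then $e$ contributes $1/|V_i|$ to $d_x\xi(x)$, and $e'$ contributes at least $-1/|V_i|$. So $\xi(x)\ge0$. In the same way $\xi(y)\le0$, and the claim follows.

Consider the walk on the clique expansion, which picks a hyperedge at the current vertex and then another vertex of it, both uniformly. Let four consecutive classes have sizes $N,N,1,N$ with $N\ge2$. The class index has drift $\frac1{2N}-\frac N{4N-2}<0$ on the second class and drift $0$ on the third. By \eqref{eq:upper} for that weighted graph, its curvature is negative.

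Now let all classes have size $N$, with $n\ge3$. Then $p=1/(4N)$, and cutting the middle hyperedge gives $h\le Cp/n$. Theorems \ref{thm:poincare} and \ref{thm:buser} give
\[
 cp/n^2\le\lambda_1\le32h^2/p\le C'p/n^2,
\]
with absolute constants $c,C,C'>0$. So Theorem \ref{thm:buser} for $K=0$, and Theorem \ref{thm:poincare} for $q=2$, have the right order in both $n$ and $N$.
\end{example}

\begin{example}[The curvature is not local]\label{ex:nonlocal}
Let $V=\Z_n^2$ with $n\ge6$, and let the hyperedges be the squares $\{i,i+1\}\times\{j,j+1\}$, with unit weights. By Example \ref{ex:abelian}, $\kappa\ge0$. Now raise the weight of the single square $\{0,1\}^2$ to $2$. We claim that then
\begin{equation}\label{eq:nonlocal}
 \kappa\bigl((0,j),(-1,j)\bigr)\le-\frac1{4n+2}\qquad\text{for every }j .
\end{equation}

Let $u(i,j)$ be the distance from $i$ to $-2$ in the cycle $\Z_n$, and let $C_i:=\{i\}\times\Z_n$. Each measure $\mu_e^\pm$ that contributes to \eqref{eq:lap} lies in a single column. So $\cA^0u$ can be computed one column at a time. On $C_{-1}$ the uniform choice gives $\xi=0$, so $\cA^0u=0$ there.

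On $C_0$ every choice gives $\sum_{z\in C_0}d_z\xi(z)=-1$, and $\vol(C_0)=4n+2$. The constant value $-1/(4n+2)$ can be attained. To see this, split the squares between $C_{-1}$ and $C_0$ evenly. We must then distribute the weights of the squares between $C_0$ and $C_1$ so that each $z\in C_0$ receives $1+d_z/(4n+2)$. Total supply and total demand are both $n+1$. A nonempty proper subset $T\subset C_0$ demands less than $|T|+1$ and meets at least $|T|+1$ of these squares. So the distribution exists by the max-flow min-cut theorem. Among functions on $C_0$ with a given weighted sum, the constant has least norm. Hence $\cA^0u=-1/(4n+2)$ on $C_0$, and \eqref{eq:upper} gives \eqref{eq:nonlocal}.

For $j=\lfloor n/2\rfloor$, the pair in \eqref{eq:nonlocal} is at distance $\lfloor n/2\rfloor-1$ from the altered square. Thus no neighbourhood of fixed radius determines whether $\kappa(x,y)\ge0$. In particular, no random walk along hyperedges whose transition probabilities are determined within a fixed radius has Lin--Lu--Yau curvature equal to $\kappa$ on all hypergraphs. This bears on the comparison with random walks asked for at the end of \cite{IKTU}.
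\end{example}

\section{More general settings}\label{sec:general}

The curvature is also defined for submodular transformations \cite[Section 8]{IKTU}. For each $e\in E$ let $F_e\colon2^V\to\R$ be a submodular function that depends only on the intersection with $e$. Fix $0<\alpha\le1$. Assume that $\alpha\le F_e(S)\le1$ when $S$ splits $e$, and that $F_e(S)=0$ otherwise. The Lov\'asz extension $f_e(u):=\int_\R F_e(\{u>t\})\,dt$ then satisfies
\[
 \alpha\osc_eu\le f_e(u)\le\osc_eu .
\]
Define $\cE$ and $\Per$ with $f_e$ in place of $\osc_e$, and let $\cA$ be the subdifferential of $\cE/2$. Define $\kappa(x,y)$ with $\limsup$ in place of $\lim$.

\begin{prop}
In this setting Theorems \ref{thm:buser}, \ref{thm:HK}, \ref{thm:milman} and \ref{thm:LG} hold with $p$ replaced by $\alpha^2p$.
\end{prop}

\begin{proof}
The proof of Proposition \ref{prop:equiv} is unchanged. In Proposition \ref{prop:key}, $b_e$ is now a point of the base polytope of $F_e$ with $b_e(u)=f_e(u)$, and $b_e(f)\le f_e(f)$ for all $f$. Such a point satisfies $b_e(1_{\{u>t\}})=F_e(\{u>t\})$ for all $t$. So $b_e(\Phi(u))=f_e(\Phi(u))$ for nondecreasing $\Phi$, and \eqref{eq:key} holds with $f_e$ in place of $\osc_e$.

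For $u\in\Lip_L$ we have $f_e(u)\le L$ for all $e$. On a saturated hyperedge, $f_e(u)f_e(\Phi(u))\ge\alpha^2L\osc_e\Phi(u)$. With these two bounds, the proofs of Lemmas \ref{lem:entropic} and \ref{lem:cut} go through with $\alpha^2p$ in place of $p$. The four theorems follow from those lemmas and \eqref{eq:key} as before.
\end{proof}

\section{Concluding remark}\label{sec:concl}

We have not proved a Bishop type theorem. Nonnegatively curved graphs of bounded degree cannot be expanders \cite{Sa}, and they are now known to have polynomial volume growth \cite{BCH1,DLZ}. We do not know whether either statement holds for hypergraphs with $\kappa\ge0$, unit weights, and bounded degrees and sizes of hyperedges. Theorem \ref{thm:HK} bounds the growth rate of neighbourhoods in terms of conductance, but it does not produce sets of small conductance.

The argument of \cite{DLZ} uses the fact that changing a function at one neighbour of $x$ changes its Laplacian at $x$ by a definite amount. On a hypergraph a local change can be spread over a whole level set, as in Example \ref{ex:nonlocal}. A different argument therefore seems to be needed.

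\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{Ak} T.~Akamatsu, \emph{Weak Kantorovich difference and associated Ricci curvature of hypergraphs}, arXiv:2306.14084.

\bibitem{ABT} L.~Ambrosio, E.~Bru\`e and D.~Trevisan, \emph{Lusin-type approximation of Sobolev by Lipschitz functions, in Gaussian and $RCD(K,\infty)$ spaces}, arXiv:1712.06315.

\bibitem{BCH1} S.~Bai, H.~Cheng and B.~Hua, \emph{Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth}, arXiv:2612.08697.

\bibitem{BCH2} S.~Bai, H.~Cheng and B.~Hua, \emph{Harmonic functions on graphs with nonnegative Ollivier--Ricci curvature}, arXiv:2612.13096.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

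\bibitem{BL} D.~Bakry and M.~Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996), 259--281.

\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BS} H.~Brezis and G.~Stampacchia, \emph{Sur la r\'egularit\'e de la solution d'in\'equations elliptiques}, Bull. Soc. Math. France \textbf{96} (1968), 153--180.

\bibitem{Bu} P.~Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 213--230.

\bibitem{CLTZ} T.-H.~H.~Chan, A.~Louis, Z.~G.~Tang and C.~Zhang, \emph{Spectral properties of hypergraph Laplacian and approximation algorithms}, J. ACM \textbf{65} (2018), Art.~15.

\bibitem{DLZ} Y.~Ding, S.~Liu and C.~Zhou, \emph{A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature}, arXiv:2612.15157.

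\bibitem{IKTU} M.~Ikeda, Y.~Kitabeppu, Y.~Takai and T.~Uehara, \emph{Coarse Ricci curvature on hypergraphs associated with nonlinear Kantorovich difference} (also titled \emph{Coarse Ricci curvature of hypergraphs and its generalization}), arXiv:2102.00698.

\bibitem{KM} Y.~Kitabeppu and E.~Matsumoto, \emph{Cheng maximal diameter theorem for hypergraphs}, arXiv:2102.09765.

\bibitem{Le} M.~Ledoux, \emph{Spectral gap, logarithmic Sobolev constant, and geometric bounds}, Surv. Differ. Geom. \textbf{9} (2004), 219--240.

\bibitem{LM} R.~Li and F.~M\"unch, \emph{The convergence and uniqueness of a discrete-time nonlinear Markov chain}, arXiv:2407.00314.

\bibitem{LLY} Y.~Lin, L.~Lu and S.-T.~Yau, \emph{Ricci curvature of graphs}, Tohoku Math. J. \textbf{63} (2011), 605--627.

\bibitem{Ma} V.~Maz'ya, \emph{Sobolev spaces}, Springer, 1985.

\bibitem{Mi} E.~Milman, \emph{Isoperimetric and concentration inequalities: equivalence under curvature lower bound}, Duke Math. J. \textbf{154} (2010), 207--239.

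\bibitem{Mu1} F.~M\"unch, \emph{Non-negative Ollivier curvature on graphs, reverse Poincar\'e inequality, Buser inequality, Liouville property, Harnack inequality and eigenvalue estimates}, arXiv:1907.13514.

\bibitem{Mu2} F.~M\"unch, \emph{Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality}, arXiv:2309.06493.

\bibitem{Ol} Y.~Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. \textbf{256} (2009), 810--864.

\bibitem{Ra} T.~Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations \textbf{44} (2012), 477--494.

\bibitem{vRS} M.-K.~von Renesse and K.-T.~Sturm, \emph{Transport inequalities, gradient estimates, entropy and Ricci curvature}, Comm. Pure Appl. Math. \textbf{58} (2005), 923--940.

\bibitem{Sa} J.~Salez, \emph{Sparse expanders have negative curvature}, Geom. Funct. Anal. \textbf{32} (2022), 1486--1513.

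\end{thebibliography}

\end{document}
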